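\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Ein}{\mathsf{Ein}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Disjoint crooked hypersurfaces in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define crooked hypersurfaces in the Einstein universe of every dimension $n\ge3$, and in the Shilov boundary of every irreducible tube domain of rank at least two. Two of them are disjoint exactly when their wings are disjoint. In dimension $3$, the criterion of Burelle, Charette, Francoeur and Goldman uses eight photons and sixteen inequalities. We reduce it to five of the photons, to nine of the inequalities, or to eight polynomial inequalities, and show that each of these numbers is optimal.
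\end{abstract}
\maketitle

\section{Introduction}

Drumm's crooked planes \cite{Dr} bound fundamental domains in Minkowski $3$-space. Their closures in the Einstein universe $\Ein^3$, introduced by Frances \cite{Fr}, are called \emph{crooked surfaces}. They play the same role for Lorentzian Schottky groups \cite{CFL}. To build such a domain one must decide whether two of its walls meet.

Burelle, Charette, Francoeur and Goldman \cite{BCFG} solved this problem in $\Ein^3$. A crooked surface consists of two wings and a stem, glued along four photons. They proved that two crooked surfaces are disjoint precisely when each avoids the four photons of the other, which amounts to sixteen quadratic inequalities. They noted that this system is redundant and left it unreduced.

Filip and Fougeron \cite{FF} restated the criterion in terms of simplicial cones in $\R^4$ and allowed the surfaces to touch. Burelle and Kassel had found the description by cones earlier, and extended it to real Lagrangian Grassmannians; we know their work through the accounts in \cite{FF,Ka}. Crooked halfspaces based on total positivity exist in certain projective spaces and spheres \cite{BT} and in $\R^{2k,2k-1}$ \cite{BZ}. As far as we know, none of these constructions applies to $\Ein^n$ for $n\ge4$.

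Our first result covers all $n$. A \emph{crooked hypersurface} in $\Ein^n$ is the closure of the product of a crooked plane with $\R^{n-3}$. It again has two wings and a stem, and we call the boundary of the stem the \emph{hinge}. When $n=3$ the hinge consists of the four photons above.

\begin{thm}\label{thm:ein}
For crooked hypersurfaces $\cC,\cC'\subset\Ein^n$, $n\ge3$, the following are equivalent:
\begin{enumerate}
\item $\cC$ and $\cC'$ are disjoint;
\item the wings of $\cC$ are disjoint from the wings of $\cC'$;
\item the hinge of $\cC'$ is disjoint from $\cC$, and one photon in the hinge of $\cC$ is disjoint from $\cC'$;
\item the eight inequalities \eqref{eq:eight} hold.
\end{enumerate}
\end{thm}

Thus five photons suffice in $\Ein^3$. In that dimension we determine exactly how far the criterion can be reduced.

\begin{thm}\label{thm:three}
For pairs of crooked surfaces in $\Ein^3$:
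\begin{enumerate}
\item Nine of the sixteen inequalities of \cite{BCFG} characterize disjointness, and no eight of them do. In particular, no four of the eight photons suffice.
\item The least number of simultaneous strict polynomial inequalities in the symplectic products which characterize disjointness is eight.
\end{enumerate}
\end{thm}

The nine inequalities are explicit. The eight polynomials come from the Br\"ocker--Scheiderer theorem, and we have no formula for them. (The inequalities \eqref{eq:eight} contain absolute values.)

Einstein universes are the Shilov boundaries of the irreducible tube domains of rank two. In higher rank these boundaries are the real Lagrangian Grassmannians, their complex and quaternionic analogues, and an exceptional space of dimension $27$. In \S\ref{sec:jordan} we give one definition of crooked hypersurfaces, wings and hinges for all of them. It agrees with the previous one in rank two.

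\begin{thm}\label{thm:shilov}
Let $X$ be the Shilov boundary of an irreducible tube domain of rank $r\ge2$. The complement of a crooked hypersurface in $X$ is the disjoint union of two open halfspaces, each having the hypersurface as its boundary. For crooked hypersurfaces $\cC,\cC'\subset X$:
\begin{enumerate}
\item $\cC$ and $\cC'$ are disjoint if and only if their wings are disjoint.
\item If $r\ge3$, they are disjoint if and only if their hinges are disjoint.
\item An open halfspace of $\cC'$ is disjoint from $\cC$ if and only if it is disjoint from the wings of $\cC$.
\end{enumerate}
\end{thm}

Part (3) allows the hypersurfaces to touch. Corollary \ref{cor:lmi} turns part (1) into four linear matrix inequalities, each in one real unknown. In Lagrangian Grassmannians of rank $r\ge3$ our wings are modelled on a round cone, so our hypersurfaces differ from the simplicial ones of Burelle and Kassel.

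\section*{Notations and terminology}

The product on $\R^{n,2}$ is written $v\cdot w$. It induces a product on bivectors,
\[\ip{v\wedge w}{v'\wedge w'}:=(v\cdot v')(w\cdot w')-(v\cdot w')(w\cdot v').\]
The space $\Ein^n$ consists of the null lines $[v]$ of $\R^{n,2}$. A \emph{photon} is a projectivized totally isotropic $2$-plane. The \emph{light cone} of $[a]\in\Ein^n$ is the set $\{[v]\in\Ein^n\mid v\cdot a=0\}$, the union of the photons through $[a]$. Being a projective line, a photon meets every projective hyperplane. We say that a set \emph{misses} another when the two are disjoint.

\section{Einstein geometry}\label{sec:ein}

\subsection{Oriented photons}
The space of oriented negative definite $2$-planes in $\R^{n,2}$ has two components. Fix one, and call the oriented bases of its planes \emph{positive}. The orthogonal complement of a negative definite plane is positive definite, so such a plane pairs nondegenerately with every totally isotropic plane. Hence each photon is represented by a bivector $\phi=v\wedge w$, unique up to a positive factor, such that $\ip{\phi}{a\wedge b}>0$ for all positive bases $(a,b)$. We always use this representative.

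\subsection{Crooked hypersurfaces}
A \emph{frame} is a quadruple $(p,q,s,t)$ of vectors such that $(p+q,t)$ is positive,
\[p\cdot q=-1,\qquad s\cdot s=1,\qquad t\cdot t=-1,\]
and all other products vanish. The subspace $F:=\{p,q,s,t\}^\perp$ is positive definite of dimension $n-2$. Put $s_p:=s$ and $s_q:=-s$. The \emph{wings} and the \emph{stem} are the subsets of $\Ein^n$ given by
\begin{align*}
\cW_a&:=\{[v]\mid v\cdot a=0,\ (v\cdot s_a)(v\cdot t)\ge0\},\qquad a\in\{p,q\},\\
\cS&:=\{[v]\mid v\cdot s=0,\ (v\cdot p)(v\cdot q)\ge0\}.
\end{align*}
Their union $\cC$ is a \emph{crooked hypersurface}. Its \emph{hinge} is the part of $\cS$ where $(v\cdot p)(v\cdot q)=0$.

On the light cone of $a\in\{p,q\}$ we have
\begin{equation}\label{eq:cone}
(v\cdot t)^2=(v\cdot s)^2+|v_F|^2,
\end{equation}
where $v_F$ is the projection of $v$ to $F$. The photons through $[a]$ are
\begin{equation}\label{eq:sphere}
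u\wedge a,\qquad u=-t+\alpha s_a+u_F,\qquad \alpha^2+|u_F|^2=1.
\end{equation}
These representatives have the right sign, since $\ip{u\wedge a}{(p+q)\wedge t}=1$. The photons with $\alpha\ge0$ fill the wing $\cW_a$. Those with $\alpha=0$, for both values of $a$, fill the hinge.

\subsection{Minkowski patches}
Choose a unit vector $e\in F$. The null vectors with $v\cdot(t+e)=1$ form a Minkowski patch. In the coordinates $b=v\cdot p$, $c=v\cdot q$, $x=v\cdot s$ and $y\in F\cap e^\perp$, its metric is $dx^2-2\,db\,dc+|dy|^2$. By \eqref{eq:cone}, $v\cdot t>0$ on the wings. So $\cC$ is the closure of
\[\big(\{b=0,\,x\ge0\}\cup\{x=0,\,bc\ge0\}\cup\{c=0,\,x\le0\}\big)\times\R^{n-3}.\]
The first factor is Drumm's crooked plane. For $n=3$ we therefore recover the crooked surfaces of \cite{BCFG}.

\section{Pairs of crooked hypersurfaces}\label{sec:pairs}

Let $\cC,\cC'$ have frames $(p,q,s,t)$ and $(p',q',s',t')$. The inequalities in Theorem \ref{thm:ein} are
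\begin{equation}\label{eq:eight}
\ip{a\wedge s_a}{a'\wedge s'_{a'}}>|a\cdot a'|,\qquad
\ip{a\wedge s_a}{a'\wedge t'}<0,
\end{equation}
for $a\in\{p,q\}$ and $a'\in\{p',q'\}$.

\subsection{Photons and stems}

\begin{lem}\label{lem:photon}
A photon $\phi$ misses $\cW_a$ if and only if $\ip{\phi}{a\wedge s_a}<0$. A photon which misses both wings misses $\cC$.
\end{lem}

\begin{proof}
Write $\phi=v\wedge w$. For a vector $k$ put $z_k:=(v\cdot k)w-(w\cdot k)v$, so that $z_k\cdot y=\ip{\phi}{k\wedge y}$ for all $y$. If $z_k\ne0$, then $[z_k]$ is the only point of the photon orthogonal to $k$.

If $z_a=0$, the photon lies in $a^\perp$. It then contains $[a]\in\cW_a$, and $\ip{\phi}{a\wedge s_a}=0$. Suppose $z_a\neq0$. The bases $(a+\epsilon(p+q),t)$ are positive for $\epsilon>0$, so $z_a\cdot t\ge0$. By \eqref{eq:cone}, $z_a\cdot t\ge|z_a\cdot s|$. Hence $[z_a]\in\cW_a$ if and only if $z_a\cdot s_a\ge0$. This proves the first claim.

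If the photon misses both wings, then $z_s\cdot p>0>z_s\cdot q$, so $[z_s]\notin\cS$.
\end{proof}

The next argument adapts the treatment of stems in \cite{BCFG}.

\begin{prop}\label{prop:stems}
If the wings of $\cC$ miss the wings of $\cC'$, then $\cC$ misses $\cC'$.
\end{prop}

\begin{proof}
Wings are unions of photons. By Lemma \ref{lem:photon}, the wings of each hypersurface miss the other hypersurface. It remains to show that $\cS\cap\cS'$ is empty.

Let $K=\{[v]\in\Ein^n\mid v\cdot s=v\cdot s'=0\}$. This is a quadric in a real projective space of dimension at least $2$, so it is connected. The set $\cS\cap\cS'$ is closed in $K$. It misses both hinges, so it is defined in $K$ by strict inequalities and is also open. A photon in the hinge of $\cC$ meets $s'^\perp$, and the intersection gives a point of $K$ outside $\cS'$. Therefore $\cS\cap\cS'$ is empty.
\end{proof}

\subsection{Pairs of wings}

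\begin{proof}[Proof of Theorem \ref{thm:ein}]
Clearly (1) implies (3), and (2) implies (1) by Proposition \ref{prop:stems}. We prove $(3)\Rightarrow(4)\Rightarrow(2)$.

Fix $a'\in\{p',q'\}$. For $a\in\{p,q\}$ put $y_a:=(a\cdot a')s_a-(s_a\cdot a')a$. Then $y_a\cdot u=\ip{a\wedge s_a}{a'\wedge u}$ for every $u$. Set
\[\tau_a:=-y_a\cdot t',\qquad \xi_a:=y_a\cdot s'_{a'},\qquad \eta_a:=(y_a)_{F'}.\]
The inequalities \eqref{eq:eight} read $\xi_a>|a\cdot a'|$ and $\tau_a>0$. Both $y_p$ and $y_q$ are orthogonal to $a'$. Computing their products in the two frames gives
\begin{align}
-\tau_a^2+\xi_a^2+|\eta_a|^2&=(a\cdot a')^2,\label{eq:norm}\\
-\tau_p\tau_q+\xi_p\xi_q+\eta_p\cdot\eta_q&=(s\cdot a')^2-(p\cdot a')(q\cdot a').\label{eq:cross}
\end{align}
Parametrize the photons through $[a']$ as in \eqref{eq:sphere}. By Lemma \ref{lem:photon}, such a photon misses $\cW_a$ if and only if
\begin{equation}\label{eq:miss}
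\tau_a+\alpha\xi_a+\eta_a\cdot u_{F'}>0.
\end{equation}

Assume (4). Then \eqref{eq:norm} gives $\tau_a>|\eta_a|$, so \eqref{eq:miss} holds whenever $\alpha\ge0$. This is (2).

Assume (3). Then \eqref{eq:miss} holds whenever $\alpha=0$, which means $\tau_a>|\eta_a|$. By \eqref{eq:norm}, $|\xi_a|>|a\cdot a'|$. It remains to see that $\xi_p$ and $\xi_q$ are positive. If they had opposite signs, the left side of \eqref{eq:cross} would be less than $-|p\cdot a'|\,|q\cdot a'|$, which is impossible. If both were negative, \eqref{eq:miss} would hold for both wings whenever $\alpha\le0$. Every point of $\cW_p\cup\cW_q$ on the light cone of $a'$ would then lie in $\cW'_{a'}$. The photon given by (3) lies in a wing of $\cC$ and meets that light cone, so it would meet $\cC'$. This contradiction proves (4).
\end{proof}

The single photon in (3) cannot be omitted. Replacing $s'$ by $-s'$ preserves the hinge of $\cC'$ but changes the sign of every $\xi_a$.

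By (4), the frames of a disjoint pair in $\Ein^3$ also give a disjoint pair in $\Ein^n$. For $n\ge4$, a small perturbation makes $p,q,s,p',q',s'$ linearly independent. So disjoint pairs exist in all dimensions, and they need not come from a copy of $\R^{3,2}$.

\section{The symplectic model}\label{sec:symp}

In \cite{BCFG}, a crooked surface is given by four vectors $\mathbf u_\pm,\mathbf v_\pm$ in a symplectic space $(\R^4,\omega)$. They yield a symplectic basis
\[(e_1,e_2,f_1,f_2):=(\mathbf u_+,\mathbf v_+,\mathbf v_-,-\mathbf u_-),\qquad\omega(e_i,f_j)=\delta_{ij}.\]
Photons are lines in $\R^4$. It is proved in \cite[\S5]{BCFG} that $[v]$ misses the surface if and only if $\omega(v,e_1)\omega(v,e_2)>0$ and $\omega(v,f_1)\omega(v,f_2)>0$, and that two surfaces are disjoint if and only if each misses the four basis photons of the other.

Let
\[g=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Sp(4,\R)\]
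express the second basis in the first. Its entries are, up to sign, the symplectic products between the two bases. The sixteen inequalities say that, in each $2\times2$ block, the two entries of each row and of each column have positive product. So the set $\cD\subset\Sp(4,\R)$ of disjoint pairs consists of the matrices in which each block has \emph{constant sign}: all positive or all negative.

\subsection{Subsystems}

\begin{proof}[Proof of Theorem \ref{thm:three}(1)]
Keep the inequalities for both columns of $A$, $C$ and $D$, both rows of $B$, and the first row of $A$. Then $A$ has constant sign. Since $g$ is symplectic, the matrices $A^TC$, $AB^T$ and $B^TD$ are symmetric. Comparing the off-diagonal entries of $A^TC$ shows that the two columns of $C$ have the same sign. In the same way $AB^T$ shows that $B$ has constant sign, and then $B^TD$ shows that $D$ does. So these nine inequalities define $\cD$.

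For the lower bound we use the symplectic matrices
\[g_0=\begin{pmatrix}1&0&1&1\\1&1&2&2\\2&1&4&2\\2&1&3&4\end{pmatrix},\qquad
g_1=\frac12\begin{pmatrix}1&-1&-1&-1\\1&-1&1&1\\1&1&1&-1\\-1&-1&1&-1\end{pmatrix},\]
neither of which is in $\cD$. The sixteen inequalities are permuted by transposition. They are also permuted by exchanging the indices $1,2$, or by replacing all $(e_i,f_i)$ by $(f_i,-e_i)$, in either basis. These symmetries act transitively on the entries.

Suppose that eight of the inequalities define $\cD$. By $g_0$ and symmetry, every entry occurs in one of them. So each block contributes either its two rows or its two columns.

The matrix $g_0^2$ has positive columns $k_1,\dots,k_4$. The symplectic matrix $(k_1,k_4,k_3,-k_2)$ violates only the row inequalities of $B$ and $D$. By symmetry, vertically adjacent blocks cannot both contribute columns, and horizontally adjacent blocks cannot both contribute rows. Up to transposition, the system therefore consists of the columns of $A,D$ and the rows of $B,C$. But $g_1$ satisfies this system.

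Four photons account for eight inequalities, which gives the last claim.
\end{proof}

\subsection{Arbitrary polynomials}
The Br\"ocker--Scheiderer theorem \cite[Theorem 6.5.1]{BCR} concerns a real algebraic set of dimension $d\ge1$. It states that a subset defined by finitely many simultaneous strict polynomial inequalities can be defined by $d$ of them. Our lower bound is an instance of the fan argument from the same theory.

\begin{proof}[Proof of Theorem \ref{thm:three}(2)]
The maps
\[(A,B,C,D)\mapsto(\alpha A,\beta B,\beta^{-1}C,\alpha^{-1}D),\qquad\alpha,\beta\in\R^*,\]
preserve $\Sp(4,\R)$ and $\cD$. They identify $\{A_{11}B_{11}\ne0\}$ with $(\R^*)^2\times Y$, where $Y=\{A_{11}=B_{11}=1\}$ has dimension $8$. So $\cD\cap Y$ is defined by eight polynomials. Compose them with the projection to $Y$ and multiply by a large even power of $A_{11}B_{11}$. The resulting eight polynomials define $\cD$.

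Conversely, suppose $\cD=\{F_1>0,\dots,F_k>0\}$. Consider the symplectic matrices with blocks $A$, $B=AT$, $C=SA$ and $D=(A^T)^{-1}+SAT$, where
\[A=\begin{pmatrix}1&z_1\\z_2&z_3\end{pmatrix},\quad
T=\begin{pmatrix}1&z_4\\z_4&z_5\end{pmatrix},\quad
S=\begin{pmatrix}z_6&z_7\\z_7&z_8\end{pmatrix}.\]
Choose rationally independent numbers $w_1,\dots,w_8$ within $1/100$ of $3,3,0,0,0,1,1,1$ respectively. For $\epsilon\in\{\pm1\}^8$ put $z_i=\epsilon_i\tau^{w_i}$, and let $\tau\to0^+$. Entry by entry,
\[B\sim\begin{pmatrix}1&z_4\\z_3z_4&z_3z_5\end{pmatrix},\qquad
C\sim\begin{pmatrix}z_6&z_3z_7\\z_7&z_3z_8\end{pmatrix}.\]
So $A,B,C$ have constant sign exactly when $\epsilon_1=\dots=\epsilon_5=1$ and $\epsilon_6=\epsilon_7=\epsilon_8$. In that case $(A^T)^{-1}$ dominates the diagonal of $D$, which is positive. The term $SAT$ dominates the other two entries, which have sign $\epsilon_6$. Thus, for small $\tau$, the matrix lies in $\cD$ if and only if $\epsilon=(1,\dots,1)$.

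After multiplication by an even power of $\det A$, each $F_j$ is a nonzero polynomial in $z$. A single monomial dominates it as $\tau\to0^+$, and this monomial is positive at $\epsilon=(1,\dots,1)$. So the eventual sign of $F_j$ is a character of the group $\{\pm1\}^8$. The kernels of these $k$ characters intersect trivially, whence $k\ge8$.
\end{proof}

\section{The Jordan model}\label{sec:jordan}

\subsection{Shilov boundaries}
We recall some standard facts; see \cite[Chapters II--IV and X]{FK}. Let $J$ be a simple Euclidean Jordan algebra of rank $r\ge2$. Denote its unit by $e$, its inner product by $(x|y)=\tr(xy)$ and its quadratic representation by $P$. For Hermitian matrices, $P(x)y$ is the matrix product $xyx$. In general,
\begin{gather*}
P(P(x)y)=P(x)P(y)P(x),\qquad \det P(x)y=(\det x)^2\det y,\\
(P(x)y)^{-1}=P(x)^{-1}y^{-1}.
\end{gather*}
Let $\Omega$ be the cone of positive definite elements, and write $x\ge0$ for $x\in\overline\Omega$. The cone $\overline\Omega$ is self-dual. Its extreme rays are spanned by the primitive idempotents, which form a compact connected manifold. \emph{The letters $c,c'$ always denote primitive idempotents.} An element $w\ge0$ of rank at least $2$ is interior to a face of dimension at least $3$, whose boundary points have smaller rank. The subalgebra $J_0(c):=\{x\mid xc=0\}$ is simple of rank $r-1$. Eigenvalues obey the min-max principle \cite{Hi}, so they are monotone in $x$ and interlace under projection to $J_0(c)$.

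Let $X$ be the Shilov boundary of the tube $J+i\Omega$, and $G$ the identity component of the automorphism group. Then $X$ is a compact homogeneous space of $G$ containing $J$ as a dense open subset. Each translate $gJ$ is called a \emph{chart}, and any two points lie in a common chart. The chart $J$ consists of the points transverse to a point $\infty$. Two of its points are transverse when their difference is invertible. The inversion $Z\mapsto-Z^{-1}$ belongs to $G$ and exchanges $0$ and $\infty$.

The Lie algebra $\mathfrak g$ consists of the vector fields
\[N(Z)=u+AZ+P(Z)w,\qquad u,w\in J,\quad A\in\operatorname{Lie}\operatorname{Aut}(\Omega).\]
Inversion exchanges the fields $u$ and $P(Z)u$. The group $G$ preserves a field of closed cones on $X$ which equals $\overline\Omega$ over $J$. So the condition $N(x)\ge0$ makes sense for all $x\in X$.

Let $\fn_x\subset\mathfrak g$ be the abelian subalgebra of fields vanishing to second order at $x$. For $x=Z_0\in J$ it consists of the fields $P(Z-Z_0)w$. A suitable multiple of the Killing form satisfies
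\begin{equation}\label{eq:killing}
\ip{N}{P(Z-Z_0)w}=(N(Z_0)\,|\,w).
\end{equation}
This identifies $\fn_x$ with the cotangent space at $x$. The dual cone $\fn_x^+$ is given by $w\ge0$. Every point of $X$ can be moved into $J$ by the group $\exp\fn_0$. Indeed, after inversion this says that every point is transverse to some point of $J$.

\subsection{Cophotons}
Call $\ell\in\mathfrak g$ \emph{primitive} if it spans an extreme ray of some $\fn_x^+$. The associated \emph{cophoton} is
\[\Phi(\ell):=\{y\in X\mid \ell\in\fn_y\}.\]
Comparing coefficients shows that $P(Z-Z_0)c=P(Z-Z_1)w$ if and only if $w=c$ and $(Z_1-Z_0)c=0$. Hence
\[\Phi\big(P(Z-Z_0)c\big)\cap J=Z_0+J_0(c).\]
In rank two, cophotons are photons. In higher rank they are larger than the circles called photons in \cite{Ga}.

Since any two points lie in a chart, $\Phi(\ell)$ is connected, and $\ell$ spans an extreme ray of $\fn_y^+$ for every $y\in\Phi(\ell)$. In particular,
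\begin{equation}\label{eq:star}
y\in\Phi(\ell)\ \text{ and }\ N(y)\ge0\quad\Longrightarrow\quad\ip N\ell\ge0.
\end{equation}
The incident pairs $(y,\R_{>0}\ell)$ form a compact homogeneous space of $G$. So incidence is a closed relation, and the closure of a union of cophotons is a union of cophotons.

\begin{lem}\label{lem:chart}
A cophoton which does not contain $\infty$ meets $J$.
\end{lem}

\begin{proof}
After changing charts, we must show that if $Z_0+J_0(c)$ does not contain $0$, then it contains an invertible element. By the Peirce decomposition it contains $\alpha c+v+\mu(e-c)$ for all $\mu\in\R$, where $cv=v/2$ and $(\alpha,v)\ne0$. The determinant of this element is $\mu^{r-2}(\alpha\mu-\frac12(v|v))$, which is nonzero for some $\mu$.
\end{proof}

\subsection{Crooked hypersurfaces}
Fix an invertible $\sigma\in J$ with exactly one negative eigenvalue. For a real polynomial $f=\alpha+\beta t+\gamma t^2$ put
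\[N_f(Z):=\alpha\sigma+\beta Z+\gamma P(Z)\sigma^{-1}.\]
These fields form a subalgebra $\mathfrak s\cong\mathfrak{sl}(2,\R)$, and $N_f(t\sigma)=f(t)\sigma$. The corresponding connected group $G_\sigma$ acts on the circle $\R\sigma\cup\{\infty\}$ as $\mathsf{PSL}(2,\R)$.

Let $\Delta$ be the set of nonzero nonnegative polynomials $f$, up to positive factors. Normalizing by $\alpha+\gamma=1$ makes $\Delta$ a closed disc, on which $G_\sigma$ acts as on the Klein model of the hyperbolic plane. The chord $\Delta^0=\{\beta=0\}$ cuts it into the half-discs $\Delta^\pm=\{\pm\beta\ge0\}$. For $x\in X$ define
\[\lambda(x):=\{f\in\Delta\mid N_f(x)\ge0\}.\]
This set is convex. The assignment $\lambda$ is $G_\sigma$-equivariant and has closed graph. Put
\[\cC:=\{x\mid\lambda(x)\cap\Delta^0\ne\emptyset\},\qquad
H^\pm:=\{x\mid\lambda(x)\cap\Delta^\pm\ne\emptyset\}.\]
These sets are closed, and $\cC=H^+\cap H^-$ by convexity.

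A \emph{crooked hypersurface} in $X$ is a translate of such a set $\cC$ by $G$. Its \emph{open halfspaces} are $U^\pm:=X\setminus H^\mp$. Its \emph{wing fields} are $N_1$ and $N_{t^2}$, and its \emph{wings} are
\[\cW_\infty:=\{x\mid N_1(x)\ge0\},\qquad \cW_0:=\{x\mid N_{t^2}(x)\ge0\}.\]
Inversion exchanges the two wings while replacing $\sigma$ by $\sigma^{-1}$. So a statement proved for one wing holds for the other.

This definition is modelled on that of anti-de Sitter crooked planes by nonattracting fixed points \cite{DGK}. For matrices, $\lambda(Z)$ corresponds to Pontryagin's eigenvalue of nonpositive type of the pencil $Z-z\sigma$.

The wings are described by a version of Finsler's lemma.

\begin{lem}\label{lem:finsler}
For $Z\in J$, we have $P(Z)\sigma^{-1}\ge0$ if and only if there is a $c$ with $Zc=0$ and $(\sigma|c)\le0$.
\end{lem}

\begin{proof}
Put $y=P(Z)\sigma^{-1}$. If $Z$ is invertible, then $\sigma+\tau Z^2=P(Z)(y^{-1}+\tau e)$. Taking determinants and using continuity, we get for all $Z$
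\[\det(\sigma+\tau Z^2)=\det\sigma\,\det(e+\tau y).\]
So $y\ge0$ if and only if $\sigma+\tau Z^2$ is invertible for all $\tau>0$. The eigenvalues of $\sigma+\tau Z^2$ are nondecreasing in $\tau$, all but the smallest are positive, and their product is a nonzero polynomial. Hence $y\ge0$ if and only if $\sigma+\tau Z^2$ is never positive definite.

If $c$ exists, then $(\sigma+\tau Z^2|c)\le0$ for all $\tau$, so $y\ge0$. Conversely, if $y\ge0$, choose $c_\tau$ with $(\sigma+\tau Z^2|c_\tau)\le0$. A limit point $c$ as $\tau\to\infty$ satisfies $(\sigma|c)\le0$ and $(Z|Zc)=0$. Multiplication by $c$ is positive semidefinite, so $Zc=0$.
\end{proof}

It follows that
\begin{equation}\label{eq:wings}
\cW_0=\bigcup_{(\sigma|c)\le0}\Phi(P(Z)c),\qquad
\cW_\infty=\bigcup_{(\sigma^{-1}|c)\le0}\Phi(c).
\end{equation}
Indeed, the first equality holds in $J$ by the lemma, and both of its sides are invariant under $\exp\fn_0$. The second follows by inversion. The \emph{hinge} is the union of the cophotons in \eqref{eq:wings} for which $(\sigma|c)=0$, respectively $(\sigma^{-1}|c)=0$. Such idempotents exist by connectedness, so the hinge contains $0$ and $\infty$.

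\subsection{Rank two}
When $r=2$, the algebra $J$ is Minkowski space, $X=\Ein^n$, and $\sigma$ is spacelike. Take a frame with $\infty=[p]$, $0=[q]$ and $s$ along $\sigma$. After positive rescaling of $\alpha$ and $\gamma$, the fields indexed by $\Delta^0$ are the infinitesimal isometries
\[Nv=(v\cdot s)k-(v\cdot k)s,\qquad k=\alpha p-\gamma q,\qquad\alpha,\gamma\ge0.\]
If $\alpha\gamma>0$, then $k$ and $s$ span a positive definite plane. The field is then causal only where $v\cdot s=v\cdot k=0$. These sets, together with the hinge, make up the stem. If $(\alpha,\gamma)=(1,0)$, the field is causal exactly where $v\cdot p=0$. Its time orientation there is the sign of
\[\ip{v\wedge Nv}{(p+q)\wedge t}=(v\cdot s)(v\cdot t).\]
This gives $\cW_p$, and $(\alpha,\gamma)=(0,1)$ gives $\cW_q$. So we recover the definition of \S\ref{sec:ein}.

\section{Disjoint crooked hypersurfaces in Shilov boundaries}

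We establish two facts: a cophoton which meets $\cC$ meets a wing, and the halfspaces are unions of cophotons. In $\Ein^3$, the second fact underlies the description by cones in \cite{FF,Ka}.

\subsection{Cophotons and wings}

\begin{lem}\label{lem:cophoton}
A cophoton $\Phi(\ell)$ meets the wing with field $N$ if and only if $\ip N\ell\ge0$. A cophoton which meets $\cC$ meets a wing. If $r\ge3$, it also meets the hinge.
\end{lem}

\begin{proof}
If $\Phi(\ell)$ meets the wing, then $\ip N\ell\ge0$ by \eqref{eq:star}. If it meets $\cC$, then $\ip{\alpha N_1+\gamma N_{t^2}}{\ell}\ge0$ for some $\alpha,\gamma\ge0$, not both zero. So $\ip N\ell\ge0$ for one of the wing fields. It therefore suffices to assume $\ip{N_1}{\ell}\ge0$ and to show that $\Phi(\ell)$ meets $\cW_\infty$, and meets the hinge when $r\ge3$.

This is clear if $\infty\in\Phi(\ell)$. Otherwise, by Lemma \ref{lem:chart}, we may write $\ell=P(Z-Z_0)c$ with $(\sigma|c)\ge0$. Then $P(c)\sigma=(\sigma|c)c\ge0$. Lemma \ref{lem:finsler}, applied to $\sigma^{-1}$, gives $c'\in J_0(c)$ with $(\sigma^{-1}|c')\le0$.

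If $r\ge3$, interlacing shows that the projection of $\sigma^{-1}$ to $J_0(c)$ has a positive eigenvalue. The primitive idempotents of $J_0(c)$ form a connected set, so we can then choose $c'$ with $(\sigma^{-1}|c')=0$.

The point $Z_0+\tau c'$ lies on $\Phi(\ell)$ and on the cophoton of the field $\tau^{-2}P(Z-Z_0-\tau c')c'$. As $\tau\to\infty$, this field tends to the constant field $c'$. Any limit point of $Z_0+\tau c'$ in $X$ therefore lies in $\Phi(\ell)\cap\Phi(c')$. Now apply \eqref{eq:wings}.
\end{proof}

\subsection{Halfspaces}
We will use the identity
\begin{equation}\label{eq:square}
N_{(t-a)^2+b^2}(Z)=P(Z-a\sigma)\sigma^{-1}+b^2\sigma .
\end{equation}

\begin{lem}\label{lem:nonempty}
For every $x\in X$, the set $\lambda(x)$ is nonempty.
\end{lem}

\begin{proof}
The graph of $\lambda$ is compact, so we may assume $x=Z\in J$. Suppose $\lambda(Z)$ is empty. Separate the compact convex set $\{N_f(Z)\mid f\in\Delta\}$ from $\overline\Omega$. This gives $w\ge0$ with $(N_f(Z)|w)<0$ for all $f\in\Delta$, and after a perturbation $w\in\Omega$. Applying $P(w^{1/2})$ to both $Z$ and $\sigma$ preserves the signature of $\sigma$ and reduces us to $w=e$.

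Taking $f=1$ gives $\tr\sigma<0$. Choose $a$ such that $Y=Z-a\sigma$ has trace zero. Taking $f=(t-a)^2$ gives $(\sigma^{-1}|Y^2)<0$.

Write $\sigma=\sum s_ic_i$ in a Jordan frame, with $s_1<0$. Let $Y=\sum y_ic_i+\sum_{i<j}Y_{ij}$ be the Peirce decomposition. Then
\[(\sigma^{-1}|Y^2)=\sum_i\frac{y_i^2}{s_i}
+\frac12\sum_{i<j}\Big(\frac1{s_i}+\frac1{s_j}\Big)(Y_{ij}|Y_{ij}).\]
Since $|s_1|>s_2+\dots+s_r$, the coefficients in the second sum are positive. The first sum is nonnegative, because the Cauchy--Schwarz inequality gives
\[y_1^2=\Big(\sum_{i\ge2}y_i\Big)^2\le|s_1|\sum_{i\ge2}\frac{y_i^2}{s_i}.\]
This is a contradiction.
\end{proof}

\begin{lem}\label{lem:single}
If $x\notin\cW_0$, then $\lambda(x)$ is a single point.
\end{lem}

\begin{proof}
We first show that $x$ is transverse to $\tau\sigma$ for small $\tau>0$. Choose $h\in\exp\fn_0$ with $Z:=hx\in J$. Then $Z\notin\cW_0$ and $h(\tau\sigma)=\tau\sigma+O(\tau^2)$. Let $d$ be the spectral idempotent of $Z$ for the eigenvalue $0$, with $d=0$ if $Z$ is invertible. By Lemma \ref{lem:finsler}, $P(d)\sigma$ is positive definite in the subalgebra $P(d)J$. As $\tau\to0^+$,
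\[P(\tau^{-1/2}d+e-d)\big(Z-h(\tau\sigma)\big)\longrightarrow Z-P(d)\sigma .\]
The limit is invertible, which proves transversality.

Moving $\tau\sigma$ to $\infty$ by $G_\sigma$, it now suffices to show that $\lambda(Z)$ is a point for every $Z\in J$. Let $z=a+ib$. In the complexification of $J$, write $\sigma=\rho^2$ and $Z-a\sigma=P(\rho)Y$. Then \eqref{eq:square} equals $P(\rho)(Y^2+b^2e)$. Its determinant is
\[\det\sigma\,\det(Y-ibe)\det(Y+ibe)=\frac{|\det(Z-z\sigma)|^2}{\det\sigma}.\]
This is negative for all but finitely many $z$. So $\lambda(Z)$ is finite. Being convex and nonempty, it is a point.
\end{proof}

\begin{prop}\label{prop:halfspaces}
We have $X=U^+\sqcup\cC\sqcup U^-$ and $\overline{U^\pm}=H^\pm=U^\pm\cup\cC$. Each of the sets $U^\pm$ and $H^\pm$ is a union of cophotons.
\end{prop}

\begin{proof}
Lemma \ref{lem:nonempty} gives $X=H^+\cup H^-$. The partition and the equality $H^\pm=U^\pm\cup\cC$ follow. We treat the sign $+$; the other is identical.

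Let $x\in U^+$. Since $\lambda(x)$ misses $\Delta^-$, separation gives $\ell\in\fn_x^+$ with
\begin{equation}\label{eq:neg}
\ip{N_f}{\ell}<0\qquad\text{for all }f\in\Delta^-.
\end{equation}
Choose such an $\ell$ of least rank. We show that it is primitive by the usual rank reduction of semidefinite programming (compare \cite[\S II.13]{Ba}).

If $\ell$ has rank at least $2$, it is interior to a face whose span $E$ has dimension at least $3$. Consider the map $E\to\mathfrak s^*$ given by the Killing form. If it has a kernel, move $\ell$ along the kernel to the boundary of the face. Otherwise it is an isomorphism, so some $\ell_1\in E$ satisfies $\ip{N_f}{\ell_1}<0$ for all $f\in\Delta$. By Lemma \ref{lem:nonempty}, $\ell_1\notin\fn_x^+$, so the segment from $\ell$ to $\ell_1$ meets the boundary of the face. In both cases we obtain a solution of \eqref{eq:neg} of smaller rank, a contradiction.

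So $\ell$ is primitive. By \eqref{eq:star} and \eqref{eq:neg}, $x\in\Phi(\ell)\subset U^+$. Thus $U^+$ is a union of cophotons, and so is its closure.

It remains to show that every $x\in\cC$ lies in $\overline{U^+}$. If $\lambda(x)$ is a point, then elements of $G_\sigma$ arbitrarily close to the identity move that point out of $\Delta^-$, and so move $x$ into $U^+$.

Otherwise $x\in\cW_0$, by Lemma \ref{lem:single}. The critical values of $c\mapsto(\sigma|c)$ are the eigenvalues of $\sigma$, so $0$ is a regular value. By \eqref{eq:wings}, $x$ is therefore a limit of points $y\in\Phi(P(Z)c)$ with $(\sigma|c)<0$. Since $\ip{N_f}{P(Z)c}=f(0)(\sigma|c)$, the implication \eqref{eq:star} forces $\lambda(y)=\{t^2\}$. These points lie in $\overline{U^+}$ by the previous case, and so does $x$.
\end{proof}

\subsection{Disjointness}

\begin{proof}[Proof of Theorem \ref{thm:shilov}]
The first assertion is contained in Proposition \ref{prop:halfspaces}. In (1)--(3) only sufficiency needs proof. Put $\cW=\cW_0\cup\cW_\infty$. By Lemma \ref{lem:cophoton}, a union of cophotons which misses $\cW$ misses $\cC$. Together with Proposition \ref{prop:halfspaces}, this proves (3).

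The set $\cW$ is connected. Indeed, each wing is a union of cophotons through one point. Moreover, if $(\sigma|c)=0$, then $\Phi(P(Z)c)\subset\cW_0$ meets $\cW_\infty$ by Lemma \ref{lem:cophoton}.

Suppose that $\cW$ misses the wings of $\cC'$. As a union of cophotons, it misses $\cC'$. Being connected, it lies in one open halfspace of $\cC'$, say $U'^-$. The complement $H'^+$ is then a union of cophotons which misses $\cW$. So $H'^+$ misses $\cC$. Since $\cC'\subset H'^+$, this proves (1).

Finally let $r\ge3$ and suppose that the hinges are disjoint. By Lemma \ref{lem:cophoton}, the cophotons in the hinge of $\cC$ miss $\cC'$. So the cophotons in the wings of $\cC'$ miss the hinge of $\cC$. By the same lemma they miss $\cC$, and (1) gives (2).
\end{proof}

\begin{cor}\label{cor:lmi}
Use a chart in which $\cC'$ is the crooked hypersurface defined by $\sigma$. Let $u_i+A_iZ+P(Z)w_i$, $i=1,2$, be the wing fields of $\cC$. Then $\cC$ and $\cC'$ are disjoint if and only if there are $\mu_i,\nu_i\ge0$ such that
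\[\mu_i\sigma-u_i\in\Omega,\qquad \nu_i\sigma^{-1}-w_i\in\Omega\qquad(i=1,2).\]
\end{cor}

\begin{proof}
By \eqref{eq:wings} and Lemma \ref{lem:cophoton}, the $i$th wing of $\cC$ misses $\cW'_0$ if and only if $(u_i|c)<0$ whenever $(\sigma|c)\le0$. The extreme rays of the cone $\{y\ge0\mid(\sigma|y)\le0\}$ have rank one, because faces of $\overline\Omega$ of higher rank have dimension at least $3$. So the condition says that $-u_i$ lies in the interior of the dual cone, which is $\Omega-\R_{\ge0}\sigma$. Inversion gives the condition for $\cW'_\infty$. Now apply Theorem \ref{thm:shilov}(1).
\end{proof}

We finish by checking that disjoint pairs exist in every $X$.

\begin{cor}
Let $\Phi(m)$ be a cophoton in an open halfspace of $\cC$. Then $\exp(\tau m)\cC$ is disjoint from $\cC$ for all large $\tau$.
\end{cor}

\begin{proof}
By Lemmas \ref{lem:chart} and \ref{lem:cophoton}, we may write $m=P(Z-Z_0)c$ with $(\sigma|c)<0$. Apply Lemma \ref{lem:finsler} to $\sigma^{-1}$ and $c$. It shows that $cc'\ne0$, and hence $\ip{m}{c'}=(c|c')>0$, whenever $(\sigma^{-1}|c')\le0$. By symmetry, $\ip m\ell>0$ for all fields $\ell$ in the compact family \eqref{eq:wings}.

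In a chart where $m$ is constant, $\exp(\tau m)$ is a translation. It sends $\ell$ to $\tau^2\ip m\ell m+O(\tau)$, uniformly over this family. So the wings of $\exp(\tau m)\cC$ converge to $\Phi(m)$ and eventually miss $\cC$. Theorem \ref{thm:shilov}(1) completes the proof.
\end{proof}

\end{document}
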